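# A pointwise proof of the reduction theorem for Hamiltonian-minimal submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lagrangian submanifold is Hamiltonian minimal when a canonical tangent vector field on it is divergence free. We show that symplectic reduction, with the Hsiang–Lawson metric, preserves both this field and its divergence. Both facts follow from one elementary lemma. This gives a short proof of Dong's reduction theorem, valid for any invariant metric on a symplectic manifold. We also derive his existence theorems in $CP^n$ and $C^{n+1}$ from one explicit family of curves.

*Mathematics Subject Classification:* 53C42, 53D12.

## 1. Introduction

Let $L$ be a Lagrangian submanifold of a symplectic manifold $(M,\omega)$, and let $g$ be any Riemannian metric on $M$. Following Oh [O], we call $L$ *Hamiltonian minimal*, or *$H$-minimal*, if its volume is stationary in the direction of every normal field $W$ with $\omega(W,\cdot)|_{TL}=df$, $f\in C_c^\infty(L)$.

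For a vector field $W$ along $L$, put $\operatorname{div}W=\sum_j g(\nabla_{e_j}W,e_j)$, where $(e_j)$ is an orthonormal frame of $L$. This is the logarithmic derivative of the volume element under any deformation with velocity $W$. It is the usual divergence if $W$ is tangent. It equals $-g(W,H)$ if $W$ is normal, where $H$ is the mean curvature vector.

Since $L$ is Lagrangian, $\omega$ pairs its normal and tangent bundles nondegenerately. So there is a unique tangent field $Y$ on $L$ with
$$
\omega(W,Y)=g(W,H)=-\operatorname{div}W\qquad\text{for all normal }W. \tag{1}
$$
In a Kähler manifold, where $g=\omega(\cdot,J\cdot)$, we have $Y=JH$.

**Proposition 1.1** (cf. [O]). *$L$ is $H$-minimal if and only if $\operatorname{div}Y=0$.*

*Proof.* Each $f\in C_c^\infty(L)$ determines exactly one $W$ as above. The first variation of volume is $\int\operatorname{div}W=-\int df(Y)=\int f\operatorname{div}Y$. ∎

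The main theorem of Dong [D, Theorem 2.6] says that an invariant Lagrangian submanifold of a Kähler manifold is $H$-minimal exactly when its symplectic reduction is $H$-minimal for the metric of Hsiang and Lawson [HsLa]. His proof establishes a principle of symmetric criticality for Hamiltonian variations. It then confines these variations to a level of the moment map by Noether's theorem, and matches them with Hamiltonian variations of the quotient. Kotelskiy [Ko] follows the same route in toric geometry. Legendre and Rollin [LR] obtain one implication, for orbits of constant volume, by lifting Hamiltonian flows.

The proof given here compares no variational problems, and needs neither symmetric criticality nor Noether's theorem. We observe that the quotient map preserves the divergence of invariant fields (Lemma 2.2). Applied to normal fields, this shows that $Y$ projects to the corresponding field of the quotient. Applied to $Y$ itself, it shows that the two Euler–Lagrange expressions agree pointwise. That is the whole argument (Theorem 2.3).

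Lemma 2.2 is the infinitesimal form of the volume identity of [HsLa]. The closest earlier work on the projection of $Y$ is that of Kajigaya [Ka, Proposition 2.5]. He related the two mean curvature forms for free actions on a regular level of a Kähler manifold, by a computation with connections and conformal changes. The contribution here is to use one lemma for both steps. It needs no such computation, no freeness and no complex structure.

Everything after Theorem 2.3 is an application. Sections 3 and 4 recover the existence theorems of [D].

## 2. Symmetry Reduction

Let a compact connected Lie group $G$ act on $M^{2m}$, preserving $\omega$ and $g$, with equivariant moment map $\mu$. Let $c\in\mathfrak g^*$ be fixed by the coadjoint action. Two standard facts are needed to define the reduction.

**Proposition 2.1.**

*(a) ([B, IV.3]) A connected $G$-manifold $N$ has an orbit type, called principal, whose orbits fill an open dense set $N^*$. The quotient $N^*/G$ is a connected manifold.*

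*(b) ([SL, Theorem 2.1], applied to $\mu-c$) Let $Z$ be a component of the set of points of $\mu^{-1}(c)$ of a given orbit type. Then $Z$ is a submanifold, $\pi:Z\to Q=Z/G$ is a smooth fibre bundle, and $Q$ has a symplectic form $\tilde\omega$ with $\pi^*\tilde\omega=\omega|_Z$.*

By a *$G$-invariant Lagrangian submanifold* we mean a connected $G$-manifold $L$ with an equivariant Lagrangian immersion $\iota:L\to M$ that is injective on each orbit. We assume $\iota(L)\subset\mu^{-1}(c)$. This always holds for some such $c$, since $d\mu$ vanishes on $TL$.

Take for $Z$ the stratum containing $\iota(L^*)$. If $\iota(L)$ meets $M^*$, then $L^*=\iota^{-1}(M^*)$, and $Q$ is a component of the space $(\mu^{-1}(c)\cap M^*)/G$ used in [D]. We do not need to assume this.

The induced immersion $\tilde\iota$ of $\tilde L=L^*/G$ into $Q$ is isotropic. It is Lagrangian, because a lift of a vector $\tilde\omega$-orthogonal to $\tilde L$ is $\omega$-orthogonal to $L$, hence tangent to $L$. We suppose that the cohomogeneity $k=\dim\tilde L$ is positive. (If $k=0$, then $L$ is one orbit. It is $H$-minimal, as $\operatorname{div}Y$ is a constant with integral zero.)

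Let $\tilde g$ be the metric on $Q$ that makes $\pi$ a Riemannian submersion, and let $V(q)$ be the volume of the orbit $\pi^{-1}(q)$. The *Hsiang–Lawson metric* is
$$
h=V^{2/k}\,\tilde g. \tag{2}
$$
We write $\hat H$, $\tilde Y$, $\operatorname{div}_h$ and $\delta_h$ for the mean curvature vector, the field (1), the divergence and the codifferential of $\tilde L$ in $(Q,\tilde\omega,h)$. The projection $L^*\to\tilde L$ is also denoted by $\pi$.

**Lemma 2.2.** *Let $W$ be a $G$-invariant vector field along $L^*$, tangent to $Z$, and let $\tilde W=\pi_*W$. Then $\operatorname{div}W=(\operatorname{div}_h\tilde W)\circ\pi$.*

*Proof.* Put $\iota_t=\exp(tW)$, using the exponential map of $Z$. Near a given orbit and for small $t$, this is an equivariant immersion. It maps orbits diffeomorphically onto orbits, since all have the same type. It covers a deformation $\tilde\iota_t$ of $\tilde\iota$ with velocity $\tilde W$.

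Consider the factor by which $\iota_t$ stretches the volume element of $L$. Volume is base times height, and $\pi$ is a Riemannian submersion. So this factor is the stretch along the orbit times the stretch of $\tilde\iota_t$ measured in $\tilde g$. The stretch along the orbit is constant on the orbit, by homogeneity, and therefore equals $(V\circ\tilde\iota_t)/(V\circ\tilde\iota)$. By (2), the product is exactly the stretch of $\tilde\iota_t$ measured in $h$. Differentiate at $t=0$. ∎

**Theorem 2.3.** *On $L^*$ we have*
$$
\pi_*Y=\tilde Y,\qquad \operatorname{div}Y=(\operatorname{div}_h\tilde Y)\circ\pi. \tag{3}
$$
*Consequently $L$ is $H$-minimal in $(M,\omega,g)$ if and only if $\tilde L$ is $H$-minimal in $(Q,\tilde\omega,h)$. If $M$ is Kähler, this holds if and only if*
$$
\delta_h\big(V^{4/k}\,\hat H\lrcorner\,\tilde\omega\big)=0. \tag{4}
$$

*Proof.* The field $Y$ is invariant, so $\pi_*Y$ is a tangent field on $\tilde L$. Let $\tilde W$ be any normal field along $\tilde L$. Its horizontal lift $W$ is invariant and normal to $L$. By (1) and Lemma 2.2,
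$$
\tilde\omega(\tilde W,\pi_*Y)=\omega(W,Y)=-\operatorname{div}W=-\operatorname{div}_h\tilde W=\tilde\omega(\tilde W,\tilde Y).
$$
Hence $\pi_*Y=\tilde Y$. Lemma 2.2 with $W=Y$ now gives the second identity in (3). Since $L^*$ is dense, the equivalence follows from Proposition 1.1.

It remains to rewrite $\operatorname{div}_h\tilde Y=0$ in the Kähler case. Let $E$ be the tangent space of an orbit in $Z$. Since $\mu$ is constant on $Z$, we have $JE\perp TZ$. The horizontal space thus lies in $(E\oplus JE)^\perp$, and equals it because both have dimension $2k$ (cf. [MW, §3.2]). So $J$ descends to $\tilde J$ with $\tilde g=\tilde\omega(\cdot,\tilde J\cdot)$. Now (1) and (2) give
$$
\tilde Y=V^{2/k}\tilde J\hat H,\qquad h(\tilde Y,\cdot)=V^{4/k}\,\hat H\lrcorner\,\tilde\omega .
$$
The left side of (4) is therefore $-\operatorname{div}_h\tilde Y$. ∎

*Remark 2.1.* If $\iota$ covers orbits several times, the same proof gives (3) on every connected invariant open set where the orbit types of $x$ and $\iota(x)$ are constant. The number of sheets cancels in Lemma 2.2. These sets have dense union by the slice theorem, so $L$ is $H$-minimal exactly when all their reductions are.

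From now on $M$ is Kähler. The next statement contains [D, 2.7–2.10].

**Corollary 2.4.**

*(i) If $\tilde L$ is minimal for $h$, then $L$ is $H$-minimal.*

*(ii) If $V$ is constant, $h$ may be replaced by $\tilde g$. In particular, a Lagrangian submanifold of $CP^n$ is $H$-minimal if and only if its inverse image under the Hopf map is $H$-minimal in $C^{n+1}$.*

*(iii) Let $k=1$, and let $\kappa$ be the geodesic curvature of $\tilde L$ for $h$. Then $L$ is $H$-minimal if and only if $V^2\kappa$ is a constant $K$. In that case $|H|\ge |K|/V$ on $L^*$.*

*Proof.* Parts (i) and (ii) are immediate. In (iii), $\tilde Y=-V^2\kappa\,e$, where $e$ is the $h$-unit tangent. Hence $\operatorname{div}_h\tilde Y=-e(V^2\kappa)$. Moreover $|H|=|Y|\ge|\tilde Y|_{\tilde g}=|K|/V$. ∎

In all our examples $Q$ is a surface and the orbits have dimension $m-1$. The inverse image of a regular curve in $Q$ is then Lagrangian. An open part of $Q$ will have a radial coordinate $u$ and an angle $\theta$ with
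$$
\tilde g=a(u)^{-2}du^2+a(u)^2d\theta^2,\qquad V=V(u).
$$
Put $\rho=aV$. As in [D], we use a first integral of Clairaut type. Taking the angle with the meridians as parameter makes the solutions explicit.

**Lemma 2.5.** *Fix $u_0\in R$. Suppose that $u\mapsto (u-u_0)/\rho(u)$ has nonzero derivative on an interval. Let $\psi$ be its inverse there, and put $F=\psi'/(a\circ\psi)^2$. For $\varepsilon>0$, the curve*
$$
u=\psi(\varepsilon\sin t),\qquad \theta=\varepsilon\int F(\varepsilon\sin t)\sin t\,dt \tag{5}
$$
*is regular wherever it is defined. Its inverse image is $H$-minimal, with $|H|\ge 1/(\varepsilon V)$.*

*Proof.* In the $\tilde g$-orthonormal frame $(a\partial_u,a^{-1}\partial_\theta)$, the velocity is $(\varepsilon\psi'/a)(\cos t,\sin t)$. So the curve is regular and, suitably oriented, makes the angle $t$ with the meridians.

Write $h=ds^2+\rho^2d\theta^2$, so that $\rho\,ds=V^2du$. Let a dot denote differentiation by $h$-arc length. Then $\dot s=\cos t$, and Liouville's formula reads $\kappa=\dot t+(\rho_s/\rho)\sin t$. It follows that
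$$
(\rho\sin t)^{\displaystyle\cdot}=\rho\kappa\dot s=V^2\kappa\,\dot u. \tag{6}
$$
On our curve $\rho\sin t=(u-u_0)/\varepsilon$, and $\dot u$ has isolated zeros. Hence $V^2\kappa=1/\varepsilon$, and Corollary 2.4(iii) applies. ∎

The next argument is the classical drift of a charge in a strong magnetic field (compare [KP]).

**Proposition 2.6.** *If $V(u)$ is not constant, the curves (5) include both closed curves and nonclosed curves defined for all $t\in R$. Each kind gives infinitely many noncongruent, complete, nonminimal $H$-minimal submanifolds.*

*Proof.* Choose $u_0$ with $V'(u_0)\neq0$, and take the branch of $\psi$ with $\psi(0)=u_0$. For small $\varepsilon$ the curve is defined for all $t$, and $u$ is $2\pi$-periodic. Over one period $\theta$ changes by
$$
\Theta(\varepsilon)=\varepsilon\int_0^{2\pi}F(\varepsilon\sin t)\sin t\,dt=\pi F'(0)\,\varepsilon^2+O(\varepsilon^3).
$$
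From $\psi(y)=u_0+y\rho(\psi(y))$ we get $\psi'(0)=\rho(u_0)$ and $\psi''(0)=2\rho\rho'(u_0)$. Therefore
$$
F'(0)=(\rho^2/a^2)'(u_0)=(V^2)'(u_0)\ne0 .
$$
So the continuous function $\Theta/2\pi$ takes both rational and irrational values at arbitrarily small $\varepsilon$. The curve closes exactly in the rational case.

The speed is bounded below and the orbits are compact, so the inverse image is complete. Finally, $\inf|H|\to\infty$ as $\varepsilon\to0$ by Lemma 2.5. This gives infinitely many congruence classes of each kind. ∎

## 3. Hamiltonian minimal Lagrangian submanifolds in $CP^n$

Let $n\ge2$. The groups below act on the last $n$ homogeneous coordinates of $[z_0:z_1:\dots:z_n]$. The ansatz (7) also appears in [CLU].

### 3.1. $SO(n)$-invariant submanifolds

The moment map vanishes when $\operatorname{Im}(z_j\bar z_l)=0$ for $1\le j<l\le n$. With $\Sigma=S^{n-1}\subset R^n$, an open part of $\mu^{-1}(0)$ consists of the points
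$$
[\cos\varphi:\ e^{i\theta}\sin\varphi\; x],\qquad 0<\varphi<\pi/2,\quad x\in\Sigma. \tag{7}
$$
These have a single orbit type, and $G$ moves only $x$. Since $T_x\Sigma$ is Hermitian-orthogonal to $x$, the Fubini–Study metric restricts to
$$
d\varphi^2+\sin^2\varphi\cos^2\varphi\,d\theta^2+\sin^2\varphi\;g_\Sigma .
$$
Thus $u=\frac12\sin^2\varphi$, $a=\sin\varphi\cos\varphi$ and $V=\operatorname{Vol}(\Sigma)\sin^{n-1}\varphi$. As $V$ is not constant, Proposition 2.6 gives [D, Theorems 3.2 and 3.3].

**Theorem 3.1.** *Each of $S^1\times S^{n-1}$ and $R\times S^{n-1}$ has infinitely many noncongruent, complete, nonminimal, $SO(n)$-invariant $H$-minimal immersions into $CP^n$.*

### 3.2. $T^{n-1}$-invariant submanifolds

Let $G$ be the diagonal torus of $SU(n)$, and put $\Sigma=G\cdot(1,\dots,1)/\sqrt n$. The zero level is $|z_1|=\dots=|z_n|$. An open part of it is again given by (7), and $T_x\Sigma$ is again Hermitian-orthogonal to $x$. The computation of §3.1 applies unchanged.

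**Theorem 3.2.** *Each of $T^n$ and $R\times T^{n-1}$ has infinitely many noncongruent, complete, nonminimal, $T^{n-1}$-invariant $H$-minimal immersions into $CP^n$.*

*Remark 3.1.* The torus in [D, Theorem 3.4] rotates $z_1,\dots,z_{n-1}$ instead. For that action, the group $U(2)$ acting on $(z_0,z_n)$ is transitive on $Q$. So $Q$ is a round sphere and $V$ is constant. By Corollary 2.4(iii), its small circles give nonminimal $H$-minimal tori, and these are covered by $R\times T^{n-1}$.

## 4. Hamiltonian minimal Lagrangian submanifolds in $C^{n+1}$

We continue to assume $n\ge2$.

### 4.1. Inverse images of the Hopf map

The examples of Section 3 lift to $(\tau,t,x)\mapsto e^{i\tau}(\cos\varphi,\ e^{i\theta}\sin\varphi\;x)$. These lifts are $H$-minimal by Corollary 2.4(ii). They are not minimal, since they lie in a sphere. This gives [D, Theorem 4.1].

**Theorem 4.1.** *Each of $S^1\times S^1\times S^{n-1}$, $R\times S^1\times S^{n-1}$, $T^{n+1}$ and $R\times T^n$ has infinitely many complete nonminimal $H$-minimal immersions into $C^{n+1}$.*

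### 4.2. $SO(n+1)$-invariant submanifolds

Here $\mu^{-1}(0)\setminus\{0\}=\{re^{i\theta}x: r>0,\ x\in S^n\}$. Thus $u=r^2/2$, $a=r$, and $\rho$ is a constant multiple of $u^{(n+1)/2}$.

For large $u$, the function $u/\rho$ has negative derivative and tends to $0$. Apply Lemma 2.5 with $u_0=0$, small $\varepsilon$ and $0<t<\pi$. Then $u\to\infty$ at both ends, so the resulting immersion is proper, hence complete. The minimum $\psi(\varepsilon)$ of $u$ distinguishes different values of $\varepsilon$. This gives [D, Theorem 4.3(ii)].

**Theorem 4.2.** *There are infinitely many proper, nonminimal, $SO(n+1)$-invariant $H$-minimal immersions of $R\times S^n$ into $C^{n+1}$.*

*Remark 4.1.* Proposition 2.6 also gives closed immersed examples with $r$ nonconstant. These were found in [ACR, Corollary 1]. The uniqueness assertion [D, Theorem 4.3(i)] must therefore be restricted to curves that are graphs $r=r(\theta)$, as in its proof.

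For closed graphs it follows from (6). That identity makes $\rho\sin t$ an affine function of $u$. We may take $\sin t>0$, so this function is at most $\rho(u)$, with equality at the maximum and the minimum of $u$. Since $\rho$ is strictly convex, these two values coincide.

### 4.3. $T^n$-invariant submanifolds

Let $G$ be the diagonal torus of $SU(n+1)$. A level of $\mu$ is given by $|z_j|^2=p_j:=2u+c_j$ for $1\le j\le n+1$, with constants $c_j$. The action is free where all $p_j>0$. There the quotient has coordinates $u$ and $\theta=\sum_j\arg z_j$, with $a^{-2}=\sum_j1/p_j$.

The torus $\{u=\text{const}\}$ has volume $(2\pi)^{n+1}\sqrt{p_1\cdots p_{n+1}}$ and fibres over a circle of length $2\pi a$. Hence $\rho=(2\pi)^n\sqrt{p_1\cdots p_{n+1}}$. For large $u$, the function $u/\rho$ again has negative derivative and tends to $0$. The argument of §4.2 gives [D, Theorem 4.4].

**Theorem 4.3.** *On every level of $\mu$ there are infinitely many proper, nonminimal, $T^n$-invariant $H$-minimal immersions of $R\times T^n$ into $C^{n+1}$.*
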